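\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\jb}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
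\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Construction of Maximal Strong Solutions of the Euler Equations with Leray Projected Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goodair's theorem on the incompressible Euler equations with Stratonovich transport or transport-stretching noise on the three dimensional torus. For every integer $m \geq 3$ and every random initial velocity in $W^{m,2}$ there is a unique maximal strong solution, continuous in $W^{m,2}$, which can only break down through blow-up in $L^1\left([0,T];W^{1,\infty}\right)$. The solution is obtained on its whole lifetime from a single limit of Galerkin approximations, with no viscosity, cut-off, compactness argument or moment estimate. The closed bounds on the Leray projected noise are reduced to two algebraic identities. A small change to the proof gives the Beale-Kato-Majda criterion for both types of noise.
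\end{abstract}

\tableofcontents

\section{Introduction} \label{sec intro}

The subject of this paper is the stochastic Euler equation on the three dimensional torus,
\begin{equation} \label{strat}
u_t = u_0 - \int_0^t \cP\cL_{u_s}u_s\,ds + \int_0^t \cP\cG u_s \circ d\cW_s .
\end{equation}
Here $\cL_fg = (f\cdot\nabla)g$, $\cP$ is the Leray Projector and $\cW$ is a cylindrical Brownian motion with components $(W^i)$. Given divergence-free vector fields $(\xi_i)$, the operator $\cG_i$ multiplying $dW^i$ is either the transport operator $\cL_{\xi_i}$ or the transport-stretching operator $B_{\xi_i}$, where
$$B_\xi f = \cL_\xi f + \cT_\xi f, \qquad \cT_\xi f = \sum_{j=1}^3 f^j\nabla\xi^j .$$
The first choice goes back to [\cite{kraichnan}, \cite{MR}] and the second to the variational principle of [\cite{holm}]. We work with the It\^{o} form
\begin{equation} \label{ito}
u_t = u_0 + \int_0^t F(u_s)\,ds + \sum_{i=1}^\infty\int_0^t \cP\cG_iu_s\,dW^i_s, \qquad F(f) := -\cP\cL_ff + \frac12\sum_{i=1}^\infty(\cP\cG_i)^2f,
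\end{equation}
and return to (\ref{strat}) at the end. An energy estimate for (\ref{ito}) in $W^{m,2}$ produces the terms
\begin{equation} \label{key}
\inner{(\cP\cG_i)^2f}{f}_{W^{m,2}} + \norm{\cP\cG_if}_{W^{m,2}}^2,
\end{equation}
each of which involves one derivative too many. That the excess cancels when there is no projector is classical [\cite{GK}], and this underlies the theory of Crisan, Flandoli and Holm [\cite{CFH}] for the vorticity form with transport-stretching noise. Goodair [\cite{goodair}] bounded (\ref{key}) by $c\norm{f}_{W^{m,2}}^2$ for both noises, and deduced the existence and uniqueness of a maximal strong solution together with a blow-up criterion. This is the theorem that we reprove.\\

The proof in [\cite{goodair}] starts from the solution theory of the stochastic Navier-Stokes equations. An inviscid limit is taken for data with three extra derivatives, and a second limit removes the extra derivatives. Both limits use a Cauchy estimate for a product of two norms, a weak equicontinuity estimate, and an abstract convergence result descending from [\cite{GHZ}]; compare [\cite{GHV}]. Maximality, blow-up and unbounded initial data then need separate arguments. More recently, Karlsen, Tang and Wang [\cite{KTW}], continuing [\cite{TW}], developed a local theory for pseudo-differential noise with jumps, based on cancellation estimates which survive regularisation of the noise. Jiao and Romito [\cite{JR}] treat a family of projected noises containing transport by means of a cut-off equation, and Zhang [\cite{zhang}] treats an affine coefficient, for which the cancellation can be computed exactly. Our aim is different: to find an elementary route to the theorem of [\cite{goodair}]. It has three parts.\\

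First, the projector in the middle of $(\cP\cG_i)^2$ costs only an operator of order zero. This follows from the fact that $B_\xi$ preserves gradients, which is also the starting point of [\cite{goodair}], together with the classical pressure identity $(\Id-\cP)\cL_\xi f = (\Id-\cP)\cL_f\xi$. After that, (\ref{key}) is handled by completing a square, in a way that is valid for any scalar Fourier multiplier. Commutator computations of this kind appear in [\cite{CFH}, \cite{TW}, \cite{zhang}].\\

Second, we use this freedom to estimate the Galerkin approximations in norms which measure only the high frequency tail in $W^{m,2}$. Small tails upgrade convergence in $L^2$ to convergence in $W^{m,2}$, so the data never need to be smoothed separately. Slowly varying weights are a known deterministic alternative to the Bona-Smith argument [\cite{BS}]; we borrow the idea from [\cite{tao}, \cite{KT}]. All estimates are made in probability, using a known tail form of the stochastic Gr\"{o}nwall lemma [\cite{scheutzow}, \cite{geiss}, \cite{AV}]. This requires neither a bound on the martingale nor integrability of $u_0$.\\

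Third, we prove that the Galerkin approximations $u^n$ are Cauchy until the increasing processes $\int_0^t\norm{u^n_s}_{W^{1,\infty}}ds$ reach a given level. Cauchy estimates up to hitting times are the method of [\cite{GHZ}], where the difficulty is to show that these times do not collapse. Here monotonicity makes the increasing processes themselves converge, to a continuous process with values in $[0,\infty]$. Its explosion time is the maximal time, and positivity of that time, maximality and the blow-up criterion can all be read off.\\

No result of [\cite{goodair}] is used. The paper is arranged as follows.
\begin{itemize}
\item The remainder of Section \ref{sec intro} fixes notation and states the results.
\item Section \ref{sec noise} proves the estimates on the noise.
\item Section \ref{sec solutions} constructs the maximal solution and proves its properties.
\item Appendix \ref{appendix} records Moser's inequality and proves the Gr\"{o}nwall lemma.
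\end{itemize}

\subsection{Functional Analytic Preliminaries}

Let $\T = (\R/2\pi\mathbb{Z})^3$ with normalised Lebesgue measure, and write $\inner{\cdot}{\cdot}$, $\norm{\cdot}$ for the inner product and norm of $L^2(\T;\R^3)$. We expand $f = \sum_{k\in\mathbb{Z}^3}f_ke_k$ with $e_k(x) = e^{\mathrm{i}k\cdot x}$, put $\jb{k} = (1+|k|^2)^{1/2}$, and equip $W^{s,2}$ with the norm $\norm{f}_s^2 = \sum_k\jb{k}^{2s}|f_k|^2$ and inner product $\inner{\cdot}{\cdot}_s$. As $\sum_k\jb{k}^{-4}<\infty$,
\begin{equation} \label{sobolev}
\sum_k\jb{k}^s|f_k| \leq c\norm{f}_{s+2}, \qquad \text{and so} \qquad \norm{f}_{W^{s,\infty}} \leq c\norm{f}_{s+2}
\end{equation}
for integers $s \geq 0$. The divergence-free fields of zero mean form $L^2_\sigma$, and $W^{s,2}_\sigma = W^{s,2}\cap L^2_\sigma$. The Leray Projector $\cP$ is the orthogonal projection onto $L^2_\sigma$. We set $\cQ = \Id - \cP$, so each $\cQ g$ is a constant plus a gradient. The projection onto the frequencies $|k| \leq n$ is $\Pi_n$, with $\Pi_\infty = \Id$. It satisfies
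\begin{equation} \label{trunc}
\norm{f - \Pi_nf} \leq n^{-1}\norm{f}_1 .
\end{equation}
A \emph{scalar multiplier of order $m$} is an operator $(\Lambda f)_k = \lambda(k)f_k$ with $\lambda(-k) = \overline{\lambda(k)} \in \mathbb{C}$ and $|\lambda(k)| \leq c\jb{k}^m$. It commutes with $\cP$, $\cQ$ and $\Pi_n$. The derivatives $D^\alpha$ with $|\alpha| \leq m$ are examples.

We will refer to three equivalent norms on $W^{m,2}_\sigma$: the norm $\norm{\cdot}_m$, the usual Sobolev norm, and the Stokes norm $\norm{A^{m/2}f}$ where $A = -\cP\Delta$. By the multinomial theorem, the square of each has the form
\begin{equation} \label{norms}
\sum_{|\alpha|\leq m}a_\alpha\norm{D^\alpha f}^2, \qquad a_\alpha \geq 0 .
\end{equation}
For $\xi \in L^2_\sigma\cap W^{1,\infty}$ and $f,g\in W^{1,2}$, integration by parts gives
\begin{equation} \label{skew}
\inner{\cL_\xi f}{g} = -\inner{f}{\cL_\xi g}.
\end{equation}
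Commutators are written $[X,Y] = XY-YX$. The constant $c$ may depend on $m$ and, where the noise is summed over $i$, on the sum in (\ref{hyp}) below. It never depends on the parameters $n,j,N,K$ introduced later.

\subsection{Stochastic Preliminaries} \label{subs stoch}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal{F},(\mathcal{F}_t),\Prob)$ satisfying the usual conditions, carrying independent $(\mathcal{F}_t)$-Brownian motions $(W^i)$. From the It\^{o} calculus in a Hilbert space [\cite{DPZ}] we use the It\^{o} formula for the squared norm, and the fact that $\sum_i\int_0^tZ^{n,i}_s\,dW^i_s \rightarrow 0$ in probability whenever $\sum_i\int_0^T\Vert Z^{n,i}_s\Vert^2ds \rightarrow 0$ in probability.

We also use the basic existence theorem in finite dimensions ([\cite{PR}] Theorem 3.1.1). A stochastic differential equation with locally Lipschitz coefficients $b,\sigma$ satisfying $2\inner{b(x)}{x} + \norm{\sigma(x)}_{\mathrm{HS}}^2 \leq c(1+\norm{x}^2)$ has a unique continuous adapted solution on $[0,T]$ for every $\mathcal{F}_0$-measurable initial value.

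For a continuous $L^2_\sigma$-valued semimartingale $Y$, the Stratonovich integral is $\int Y\circ dW^i = \int Y\,dW^i + \frac12[Y,W^i]$, where this bracket denotes the cross-variation. The integral in (\ref{strat}) is $\sum_i\int\cP\cG_iu\circ dW^i$, and the series is required to converge in $L^2(\Omega;L^2_\sigma)$ after localisation.

\subsection{Transport and Transport-Stretching Noise}

Let $\xi\in L^2_\sigma\cap W^{2,\infty}$, and drop it from the notation. The operator $\cT$ is multiplication by the matrix $M = (\partial_k\xi^j)_{k,j}$. Its adjoint is $\cT^*f = \cL_f\xi$, and $[\cT,\cL]$ is multiplication by $-(\xi\cdot\nabla)M$. For $g \in W^{1,2}$ and $f \in W^{1,2}_\sigma$ we have
\begin{equation} \label{two facts}
\cP(\cL+\cT)\cQ g = 0, \qquad \cQ\cL f = \cQ\cT^*f .
\end{equation}
The first identity holds because $(\cL+\cT)h = \nabla(\xi\cdot h)$ for curl-free $h$. The second holds because $\cL_\xi f - \cL_f\xi = \curl(f\times\xi)$ belongs to $L^2_\sigma$.

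In the solution theory we assume that $m \geq 3$ is an integer and that
\begin{equation} \label{hyp}
\xi_i\in W^{m+5,2}_\sigma, \qquad \sum_{i=1}^\infty\norm{\xi_i}_{m+5}^2<\infty .
\end{equation}
The product rule gives $\norm{\cG_if}_s \leq c\norm{\xi_i}_{W^{s+1,\infty}}\norm{f}_{s+1}$ for $s = 0,1,2$. Together with (\ref{sobolev}), this shows that $F:W^{3,2}_\sigma\rightarrow W^{1,2}_\sigma$ is Lipschitz on bounded sets and that
\begin{equation} \label{crude}
\norm{F(f)}_1 \leq c\left(1+\norm{f}_3\right)^2, \qquad \sum_i\norm{\cP\cG_if}_1^2 + \Big(\sum_i\norm{(\cP\cG_i)^2f}_1\Big)^2 \leq c\norm{f}_3^2 .
\end{equation}

\subsection{Main Results}

The first result is the collection of noise estimates in [\cite{goodair}] Proposition 1.1.

\begin{proposition} \label{main prop}
Let $m \geq 0$ be an integer, and let $\norm{\cdot}_*$ be any of the three norms in (\ref{norms}), with inner product $\inner{\cdot}{\cdot}_*$. Let $\cG = \cL_\xi + \kappa\cT_\xi$ with $\kappa\in\{0,1\}$. For all $\xi\in L^2_\sigma\cap W^{m+2,\infty}$ and $f\in W^{m+2,2}_\sigma$,
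\begin{align*}
\inner{(\cP\cG)^2f}{f}_* + \norm{\cP\cG f}_*^2 &\leq c\norm{\xi}_{W^{m+2,\infty}}^2\norm{f}_*^2,\\
\inner{\cP\cG f}{f}_*^2 &\leq c\norm{\xi}_{W^{m+\kappa,\infty}}^2\norm{f}_*^4 .
\end{align*}
\end{proposition}

Our notions of solution are those of [\cite{goodair}]. Fix $m \geq 3$ and an $\mathcal{F}_0$-measurable $u_0:\Omega\rightarrow W^{m,2}_\sigma$.

\begin{definition}
A local $W^{m,2}_\sigma$-strong solution of (\ref{ito}) consists of a stopping time $\tau$ with $0<\tau\leq T$ almost surely and an adapted process $u$ with paths almost surely in $C\left([0,T];W^{m,2}_\sigma\right)$ such that, almost surely and for all $t\in[0,T]$,
\begin{equation} \label{local}
u_t = u_0 + \int_0^{t\wedge\tau}F(u_s)\,ds + \sum_{i=1}^\infty\int_0^{t\wedge\tau}\cP\cG_iu_s\,dW^i_s \qquad \text{in } L^2_\sigma .
\end{equation}
\end{definition}

\begin{definition}
Call $(u,\Theta)$ admissible if there are stopping times $\theta_K$ increasing almost surely to $\Theta$ for which every $(u_{\cdot\wedge\theta_K},\theta_K)$ is a local $W^{m,2}_\sigma$-strong solution. An admissible pair is a maximal $W^{m,2}_\sigma$-strong solution if every admissible $(v,\Gamma)$ with $\Gamma\geq\Theta$ almost surely has $\Gamma=\Theta$ almost surely. It is unique if every maximal solution $(v,\Gamma)$ satisfies, almost surely, $\Gamma=\Theta$ and $v=u$ on $[0,\Theta)$.
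\end{definition}

\begin{theorem} \label{main thm}
Let $m\geq3$ be an integer, let $u_0:\Omega\rightarrow W^{m,2}_\sigma$ be $\mathcal{F}_0$-measurable, and assume (\ref{hyp}). For either choice of noise, (\ref{ito}) has a unique maximal $W^{m,2}_\sigma$-strong solution $(u,\Theta)$. Moreover:
\begin{enumerate}
\item \label{item blow} Almost surely on $\{\Theta<T\}$,
$$\int_0^\Theta\norm{u_s}_{W^{1,\infty}}ds = \infty .$$
\item \label{item strat} If $(u_{\cdot\wedge\tau},\tau)$ is a local $W^{m,2}_\sigma$-strong solution then, almost surely and for all $t\in[0,T]$,
$$u_{t\wedge\tau} = u_0 - \int_0^{t\wedge\tau}\cP\cL_{u_s}u_s\,ds + \int_0^{t\wedge\tau}\cP\cG u_s\circ d\cW_s \qquad \text{in } L^2_\sigma .$$
\end{enumerate}
\end{theorem}

The theorem of [\cite{goodair}] assumes $\xi_i\in L^2_\sigma\cap W^{m+6,\infty}$ with $\sum_i\norm{\xi_i}_{W^{m+5,\infty}}^2<\infty$, which implies (\ref{hyp}). Corollary \ref{bkm} shows that $\norm{u_s}_{W^{1,\infty}}$ may be replaced by $\norm{\curl u_s}_{L^\infty}$ in item \ref{item blow}.

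\section{Estimates on the Noise} \label{sec noise}

In this section $\xi$ is a single field and $\cG = \cL+\cS$, where $\cS = 0$ or $\cS = \cT$. For a scalar multiplier $\Lambda$, the quantity to be controlled is
$$\mathcal{N}_{\Lambda,\xi}(f) := \inner{\Lambda(\cP\cG)^2f}{\Lambda f} + \norm{\Lambda\cP\cG f}^2 .$$

\subsection{Cancellation of the Top Order Terms}

Define an operator of order zero by
$$\cR = \cT\cQ\cT^* \quad \text{if } \cS = 0, \qquad\qquad \cR = \cT^2+[\cT,\cL] \quad \text{if } \cS=\cT .$$

\begin{lemma} \label{algebra}
Let $\Lambda$ be a scalar multiplier of order $m \geq 0$ and put $\cC = [\Lambda,\cL]$. For $\xi\in L^2_\sigma\cap W^{m+2,\infty}$ and $f\in W^{m+2,2}_\sigma$,
\begin{equation} \label{master}
\mathcal{N}_{\Lambda,\xi}(f) \leq \norm{\cC f+\Lambda\cS f}^2 + \inner{[\cC,\cL]f + 2\cC\cS f + \Lambda\cR f}{\Lambda f}.
\end{equation}
\end{lemma}

\begin{proof}
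We first remove the inner projector, claiming that
\begin{equation} \label{remove}
(\cP\cG)^2f = \cP\left(\cL^2+2\cL\cS+\cR\right)f .
\end{equation}
Indeed $(\cP\cG)^2f = \cP\cG^2f-\cP\cG\cQ\cG f$. If $\cS=\cT$ then the last term vanishes by (\ref{two facts}), and $\cG^2 = \cL^2+2\cL\cT+\cR$. If $\cS=0$ then (\ref{two facts}) gives $-\cP\cL\cQ\cL f = \cP\cT\cQ\cL f = \cP\cR f$.

As $\cP$ is an orthogonal projection which commutes with $\Lambda$ and fixes $f$, it follows that
$$\mathcal{N}_{\Lambda,\xi}(f) \leq \inner{\Lambda(\cL^2+2\cL\cS+\cR)f}{\Lambda f} + \norm{\Lambda(\cL+\cS)f}^2 .$$
Put $g = \Lambda f\in W^{2,2}$ and $h = \cC f+\Lambda\cS f\in W^{1,2}$. Moving $\Lambda$ to the right with $\Lambda\cL = \cL\Lambda+\cC$ gives
\begin{align*}
\Lambda(\cL+\cS)f &= \cL g+h,\\
\Lambda(\cL^2+2\cL\cS)f &= \cL^2g+2\cL h+[\cC,\cL]f+2\cC\cS f .
\end{align*}
By (\ref{skew}), $\inner{\cL^2g+2\cL h}{g}+\norm{\cL g+h}^2 = \norm{h}^2$, which proves (\ref{master}).
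\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
Take $\Lambda = D^\alpha$ with $|\alpha|\leq m$. By the Leibniz rule, $\cC = \sum_{|\beta|\leq m}b_\beta D^\beta$, where the scalar coefficients $b_\beta$ are linear combinations of derivatives of $\xi$ of order at most $m$. The commutator
$$[\cC,\cL] = \sum_{|\beta|\leq m}\left(b_\beta[D^\beta,\cL]-(\xi\cdot\nabla b_\beta)D^\beta\right)$$
is therefore again of order at most $m$. Hence
$$\norm{\cC f} \leq c\norm{\xi}_{W^{m,\infty}}\norm{f}_m, \qquad \norm{[\cC,\cL]f} \leq c\norm{\xi}_{W^{m+1,\infty}}^2\norm{f}_m .$$
The operators $\cS$ and $\cR$ are bounded on $W^{m,2}$, with norms at most $c\kappa\norm{\xi}_{W^{m+1,\infty}}$ and $c\norm{\xi}_{W^{m+2,\infty}}^2$ respectively. So (\ref{master}) is at most $c\norm{\xi}_{W^{m+2,\infty}}^2\norm{f}_m^2$. In the notation of the previous proof we also have
$$\left|\inner{\Lambda\cP\cG f}{\Lambda f}\right| = \left|\inner{\cL g+h}{g}\right| = \left|\inner{h}{g}\right| \leq c\norm{\xi}_{W^{m+\kappa,\infty}}\norm{f}_m^2 .$$
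Summing over $\alpha$ with the coefficients in (\ref{norms}) gives both inequalities.
\end{proof}

\subsection{Estimates for High Frequencies}

Let $m\geq3$. For $N\geq1$, let $\Lambda_N$ be the scalar multiplier of order $m$ with symbol
$$w(k) = \frac{\jb{k}^{m+1}}{N+\jb{k}} .$$
It measures the part of the $W^{m,2}$ norm above frequency $N$. Precisely, for $f\in W^{m,2}$,
\begin{equation} \label{tail}
\lim_{N\rightarrow\infty}\norm{\Lambda_Nf} = 0, \qquad \norm{f}_m \leq N^m\norm{f}+2\norm{\Lambda_Nf} .
\end{equation}
The limit follows by dominated convergence, and the inequality by separating $\jb{k}\leq N$ from $\jb{k}>N$.

\begin{proposition} \label{weighted}
For $\xi\in W^{m+5,2}_\sigma$ and every trigonometric polynomial $f\in L^2_\sigma$, with $c$ independent of $N$,
$$\mathcal{N}_{\Lambda_N,\xi}(f) \leq c\norm{\xi}_{m+5}^2\norm{\Lambda_Nf}^2, \qquad \norm{[\Lambda_N,\cL_f]f} \leq c\norm{f}_3\norm{\Lambda_Nf} .$$
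\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_N$ and $w(x) = \phi(\jb{x})$ for $x\in\R^3$, where $\phi(r) = r^{m+1}/(N+r)$. For $\nu=0,1,2$, differentiation gives $|\nabla^\nu w(x)|\leq c\,\phi(\jb{x})\jb{x}^{-\nu}$. The function $\phi(r)r^{-\nu}$ is increasing, $\phi(r)r^{-m-1}$ is decreasing, and $\jb{x+y}\leq\jb{x}+|y|$. Consequently
\begin{equation} \label{symbol}
|\nabla^\nu w(x+y)| \leq c\left(1+\frac{|y|}{\jb{x}}\right)^{m+1-\nu}\frac{w(x)}{\jb{x}^\nu} .
\end{equation}
Let $\delta_pw(l) = w(l+p)-w(l)$. By (\ref{symbol}) and the mean value theorem,
\begin{align}
w(l+p)+|l|\,|\delta_pw(l)| &\leq c\jb{p}^{m+1}w(l), \label{w1}\\
|l|^2\,|\delta_p\delta_qw(l)| &\leq c\jb{p}^m\jb{q}^mw(l), \label{w2}\\
|l|\,|\delta_pw(l)| &\leq c\big(|p|\,w(l)+|l|\,w(p)\big). \label{w3}
\end{align}
For (\ref{w3}), use the mean value theorem when $|p|\leq|l|$, and use $w(l)+w(l+p)\leq cw(p)$ when $|p|>|l|$. Each operator bound below follows from one of these estimates, Young's inequality $\norm{a*b}_{\ell^2}\leq\norm{a}_{\ell^1}\norm{b}_{\ell^2}$, and (\ref{sobolev}).

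The commutator acts on each component of a vector field by
\begin{equation} \label{first comm}
\cC e_l = \sum_p\mathrm{i}(\xi_p\cdot l)\,\delta_pw(l)\,e_{l+p} .
\end{equation}
Taking $\xi=f$ here and using (\ref{w3}) gives the second assertion. Using (\ref{w1}) instead gives, for $g\in W^{m+1,2}$ and any matrix or scalar function $a\in W^{m+3,2}$,
$$\norm{\cC g} \leq c\norm{\xi}_{m+3}\norm{\Lambda g}, \qquad \norm{\Lambda(ag)} \leq c\norm{a}_{m+3}\norm{\Lambda g} .$$
Now $\cS$ and $\cR$ are built from $\cQ$ and from multiplication by derivatives of $\xi$ of order at most two. Therefore
$$\norm{\Lambda\cS f} \leq c\norm{\xi}_{m+5}\norm{\Lambda f}, \qquad \norm{\cC\cS f}+\norm{\Lambda\cR f} \leq c\norm{\xi}_{m+5}^2\norm{\Lambda f} .$$

The only term of (\ref{master}) still to be bounded is $[\cC,\cL] = \Lambda\cL^2-2\cL\Lambda\cL+\cL^2\Lambda$. We compute
\begin{align*}
[\cC,\cL]e_l &= -\sum_{p,q}(\xi_p\cdot l)\big(\xi_q\cdot(l+p)\big)\big(w(l+p+q)-2w(l+p)+w(l)\big)e_{l+p+q}\\
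&= -\sum_{p,q}\Big((\xi_p\cdot l)(\xi_q\cdot l)\,\delta_p\delta_qw(l)+(\xi_p\cdot l)(\xi_q\cdot p)\big(\delta_{p+q}w(l)-2\delta_pw(l)\big)\Big)e_{l+p+q} .
\end{align*}
In the part containing $(\xi_p\cdot l)(\xi_q\cdot l)$, symmetry in $p$ and $q$ allowed us to replace $2w(l+p)$ by $w(l+p)+w(l+q)$. By (\ref{w1}) and (\ref{w2}), each coefficient in the last sum has modulus at most $c\jb{p}^{m+2}|\xi_p|\,\jb{q}^{m+2}|\xi_q|\,w(l)$. Hence $\norm{[\cC,\cL]f}\leq c\norm{\xi}_{m+4}^2\norm{\Lambda f}$, and Lemma \ref{algebra} gives the first assertion.
\end{proof}

\section{Strong Solutions of the Stochastic Euler Equation} \label{sec solutions}

We work under the hypotheses of Theorem \ref{main thm}. Subsection \ref{subs galerkin} introduces the approximations, Subsection \ref{subs cauchy} shows that they are Cauchy, and Subsection \ref{subs existence} passes to the limit. The proof of the theorem is completed in Subsections \ref{subs unique} and \ref{subs strat}.

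\subsection{The Galerkin Approximation} \label{subs galerkin}

In the finite dimensional space $\Pi_nL^2_\sigma$ consider
\begin{equation} \label{galerkin}
du^n = \Pi_nF(u^n)\,dt+\sum_i\Pi_n\cP\cG_iu^n\,dW^i, \qquad u^n_0 = \Pi_nu_0 .
\end{equation}
Let $f\in\Pi_nL^2_\sigma$ and let $\Lambda$ be a scalar multiplier. Since $\Pi_n$ is an orthogonal projection, and by (\ref{skew}),
\begin{equation} \label{drift}
2\inner{\Lambda\Pi_nF(f)}{\Lambda f}+\sum_i\norm{\Lambda\Pi_n\cP\cG_if}^2 \leq -2\inner{[\Lambda,\cL_f]f}{\Lambda f}+\sum_i\mathcal{N}_{\Lambda,\xi_i}(f) .
\end{equation}
For $\Lambda=\Id$ the right side is at most $c\norm{f}^2$, by Proposition \ref{main prop} at order zero. The theorem quoted in Subsection \ref{subs stoch} then gives a solution of (\ref{galerkin}) on all of $[0,T]$. (Finitely many Brownian motions suffice, because $\sum_i\Pi_n\cP\cG_iW^i$ is a Brownian motion in the finite dimensional space of linear maps on $\Pi_nL^2_\sigma$.)

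The next lemma bounds the It\^{o} drifts of the three quantities that we estimate.

\begin{lemma} \label{drifts}
For $f\in\Pi_nL^2_\sigma$ with $n<\infty$,
\begin{align}
2\inner{\Pi_nF(f)}{f}_m+\sum_i\norm{\Pi_n\cP\cG_if}_m^2 &\leq c\left(1+\norm{f}_{W^{1,\infty}}\right)\norm{f}_m^2, \label{d1}\\
2\inner{\Lambda_N\Pi_nF(f)}{\Lambda_Nf}+\sum_i\norm{\Lambda_N\Pi_n\cP\cG_if}^2 &\leq c\left(1+\norm{f}_3\right)\norm{\Lambda_Nf}^2 . \label{d2}
\end{align}
For $f,g\in W^{3,2}_\sigma$ and $1\leq n\leq j\leq\infty$,
\begin{multline} \label{d3}
2\inner{\Pi_nF(f)-\Pi_jF(g)}{f-g}+\sum_i\norm{\Pi_n\cP\cG_if-\Pi_j\cP\cG_ig}^2\\
\leq c\left(1+\norm{g}_3\right)\norm{f-g}^2+\frac{c}{n}\left(1+\norm{f}_3+\norm{g}_3\right)^3 .
\end{multline}
\end{lemma}

\begin{proof}
For (\ref{d1}), sum (\ref{drift}) over $\Lambda=D^\alpha$ as in (\ref{norms}), then apply Proposition \ref{main prop} and Moser's inequality (Lemma \ref{moser}). For (\ref{d2}), take $\Lambda=\Lambda_N$ in (\ref{drift}) and apply Proposition \ref{weighted}.

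For (\ref{d3}), the bounds (\ref{trunc}) and (\ref{crude}) show that replacing $\Pi_n$ and $\Pi_j$ by the identity changes the left side by at most the last term on the right. After this replacement, with $z=f-g$, we have $\cL_ff-\cL_gg = \cL_fz+\cL_zg$, so by (\ref{skew}) the left side equals
$$-2\inner{\cL_zg}{z}+\sum_i\mathcal{N}_{\Id,\xi_i}(z) \leq c\left(1+\norm{g}_3\right)\norm{z}^2 . \qedhere$$
\end{proof}

\subsection{Cauchy Property in Probability} \label{subs cauchy}

For $K\in\N$ define
$$J^n_t = \int_0^t\norm{u^n_s}_{W^{1,\infty}}ds, \qquad \tau^n_K = T\wedge\inf\{t:J^n_t\geq K\}, \qquad D^{n,j}_K = \sup_{t\leq\tau^n_K\wedge\tau^j_K}\norm{u^n_t-u^j_t}_m .$$

\begin{proposition} \label{cauchy}
For every $K$, $D^{n,j}_K\rightarrow0$ in probability as $n,j\rightarrow\infty$.
\end{proposition}

\begin{proof}
We apply the It\^{o} formula and the Gr\"{o}nwall Lemma \ref{gronwall} three times, using the notation $X,\eta,\psi$ of that lemma.

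First take $X=\norm{u^n}_m^2$. By (\ref{d1}) we may take $\eta=c(1+\norm{u^n}_{W^{1,\infty}})$ and $\psi=0$. The integral of $\eta$ up to $\tau^n_K$ is at most $c(T+K)$, and $X_0\leq\norm{u_0}_m^2$. Hence
\begin{equation} \label{bounded}
\Big\{\sup_{t\leq\tau^n_K}\norm{u^n_t}_m : n\in\N\Big\} \quad \text{is bounded in probability.}
\end{equation}

Next take $X=\norm{\Lambda_Nu^n}^2$. By (\ref{d2}) we may take $\eta=c(1+\norm{u^n}_3)$ and $\psi=0$. The integral of $\eta$ up to $\tau^n_K$ is bounded in probability by (\ref{bounded}), and $X_0\leq\norm{\Lambda_Nu_0}^2$, which tends to zero almost surely by (\ref{tail}). Hence
\begin{equation} \label{small tails}
\sup_{t\leq\tau^n_K}\norm{\Lambda_Nu^n_t}\rightarrow0 \quad \text{in probability as } N\rightarrow\infty, \text{ uniformly in } n .
\end{equation}

Finally take $X=\norm{u^n-u^j}^2$ with $n\leq j$. By (\ref{d3}) we may take
$$\eta=c\left(1+\norm{u^j}_3\right), \qquad \psi=cn^{-1}\left(1+\norm{u^n}_3+\norm{u^j}_3\right)^3 .$$
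By (\ref{bounded}), the integral of $\eta$ up to $\tau^n_K\wedge\tau^j_K$ is bounded in probability, and that of $\psi$ tends to zero in probability. Also $X_0\leq n^{-2}\norm{u_0}_1^2$. Hence
\begin{equation} \label{low}
\sup_{t\leq\tau^n_K\wedge\tau^j_K}\norm{u^n_t-u^j_t}\rightarrow0 \quad \text{in probability as } n,j\rightarrow\infty .
\end{equation}

To conclude, (\ref{tail}) gives
$$D^{n,j}_K \leq N^m\sup_{t\leq\tau^n_K\wedge\tau^j_K}\norm{u^n_t-u^j_t}+2\sup_{t\leq\tau^n_K}\norm{\Lambda_Nu^n_t}+2\sup_{t\leq\tau^j_K}\norm{\Lambda_Nu^j_t} .$$
Choose $N$ large using (\ref{small tails}), and then $n,j$ large using (\ref{low}).
\end{proof}

\subsection{Existence and Blow-Up} \label{subs existence}

\begin{proposition} \label{existence}
There are a process $u$ and an increasing sequence of stopping times $(\theta_K)$ such that each $(u_{\cdot\wedge\theta_K},\theta_K)$ is a local $W^{m,2}_\sigma$-strong solution and, almost surely,
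\begin{equation} \label{level}
\int_0^{\theta_K}\norm{u_s}_{W^{1,\infty}}ds = K \qquad \text{on } \{\theta_K<T\} .
\end{equation}
\end{proposition}

\begin{proof}
The key observation is that, on the whole of $[0,T]$,
\begin{equation} \label{clocks}
\sup_{t\leq T}\left|J^n_t\wedge K-J^j_t\wedge K\right| \leq cTD^{n,j}_K .
\end{equation}
Up to the time $\sigma=\tau^n_K\wedge\tau^j_K$ we have $|J^n_t-J^j_t|\leq cTD^{n,j}_K$ by (\ref{sobolev}). If $\sigma<T$ then one of $J^n_\sigma$, $J^j_\sigma$ equals $K$, so the other is at least $K-cTD^{n,j}_K$. Both processes are non-decreasing, so after $\sigma$ their truncations remain in $[K-cTD^{n,j}_K,K]$. This proves (\ref{clocks}).

By Proposition \ref{cauchy}, choose $n_1<n_2<\cdots$ with $\Prob(D_l^{n_l,n_{l+1}}>2^{-l})\leq2^{-l}$. As $D^{n,j}_K$ increases with $K$, the Borel-Cantelli lemma shows that, outside a null set which we discard,
\begin{equation} \label{summable}
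\sum_lD_K^{n_l,n_{l+1}}<\infty \qquad \text{for every } K .
\end{equation}
From now on $n$ runs along this subsequence. By (\ref{clocks}) and (\ref{summable}), $J^n\wedge K$ converges uniformly on $[0,T]$ for every $K$. Thus $J_t=\lim_nJ^n_t$ exists in $[0,\infty]$, and each $J\wedge K$ is adapted, continuous, non-decreasing and zero at $t=0$. It follows that
$$\theta_K = T\wedge\inf\{t:J_t\geq K\}$$
is a strictly positive stopping time, and that $J_{\theta_K}\leq K$ with equality if $\theta_K<T$.

For each $\omega$ and all large $n$ we have $J^n_{\theta_K}<K+1$, and so $\theta_K\leq\tau^n_{K+1}$. By (\ref{summable}) at level $K+1$, the processes $u^n_{\cdot\wedge\theta_K}$ therefore converge in $C\left([0,T];W^{m,2}_\sigma\right)$. This defines $u$ on $\bigcup_K[0,\theta_K]$, with each $u_{\cdot\wedge\theta_K}$ adapted and continuous; we set $u=0$ elsewhere. Moreover $J_{\theta_K}=\int_0^{\theta_K}\norm{u_s}_{W^{1,\infty}}ds$, which gives (\ref{level}).

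It remains to verify the equation. By (\ref{trunc}), (\ref{crude}) and the local Lipschitz property of $F$,
$$\sup_{t\leq\theta_K}\Big(\norm{\Pi_nF(u^n_t)-F(u_t)}^2+\sum_i\norm{\Pi_n\cP\cG_iu^n_t-\cP\cG_iu_t}^2\Big)\rightarrow0$$
almost surely. Every term of (\ref{galerkin}), stopped at $\theta_K$, thus converges in probability in $L^2_\sigma$. This yields (\ref{local}) with $\tau=\theta_K$ for each $t$, and for all $t$ simultaneously by continuity.
\end{proof}

Set $\Theta=\lim_K\theta_K$. The pair $(u,\Theta)$ is admissible. On $\{\Theta<T\}$ the identity (\ref{level}) holds for every $K$, which proves item \ref{item blow} of Theorem \ref{main thm}.

\subsection{Uniqueness and Maximality} \label{subs unique}

\begin{proposition} \label{unique}
If $(v,\gamma)$ is a local $W^{m,2}_\sigma$-strong solution then, almost surely, $\gamma\leq\Theta$ and $v=u$ on $[0,\gamma\wedge\theta_K]$ for every $K$.
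\end{proposition}

\begin{proof}
Put $\sigma=\gamma\wedge\theta_K$ and apply the It\^{o} formula in $L^2_\sigma$ to $X_t=\norm{u_{t\wedge\sigma}-v_{t\wedge\sigma}}^2$. By (\ref{d3}) with $n=j=\infty$, Lemma \ref{gronwall} applies with $\eta=c(1+\norm{v}_3)$, $\psi=0$ and $X_0=0$. Letting $\delta\rightarrow0$ and then $a\rightarrow\infty$ in that lemma shows that $X=0$.

On $\{\Theta<\gamma\}$ we have $\theta_K<\gamma\leq T$ for every $K$, so (\ref{level}) gives $\int_0^T\norm{v_s}_{W^{1,\infty}}ds\geq K$ for every $K$. As $v$ is continuous in $W^{m,2}$, this event is null.
\end{proof}

Now let $(v,\Gamma)$ be any admissible pair. Applying Proposition \ref{unique} along its sequence of stopping times shows that, almost surely, $\Gamma\leq\Theta$ and $v=u$ on $[0,\Gamma)$. Hence $(u,\Theta)$ is maximal. If $(v,\Gamma)$ is maximal as well, then $\Gamma\leq\Theta$ forces $\Gamma=\Theta$. This proves uniqueness.

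\subsection{The Stratonovich Identity} \label{subs strat}

Let $(v,\tau)$ be any local $W^{m,2}_\sigma$-strong solution. By (\ref{crude}), the integrals in (\ref{local}) are defined in $W^{1,2}_\sigma$, so the identity holds in that space. Apply to it the bounded operator $\cP\cG_i:W^{1,2}_\sigma\rightarrow L^2_\sigma$. We find that $\cP\cG_iv$ is a continuous semimartingale in $L^2_\sigma$, with local martingale part $\sum_j\int_0^{t\wedge\tau}\cP\cG_i\cP\cG_jv_s\,dW^j_s$. Only the term $j=i$ contributes to its cross-variation with $W^i$, and therefore
$$\int_0^{t\wedge\tau}\cP\cG_iv_s\circ dW^i_s = \int_0^{t\wedge\tau}\cP\cG_iv_s\,dW^i_s+\frac12\int_0^{t\wedge\tau}(\cP\cG_i)^2v_s\,ds .$$
Localise by the stopping times $T\wedge\inf\{t:\norm{v_t}_3\geq R\}$, which almost surely equal $T$ for large $R$. By (\ref{crude}), both terms on the right are then summable over $i$ in $L^2(\Omega;L^2_\sigma)$. Summing and comparing with (\ref{local}) gives item \ref{item strat}. This completes the proof of Theorem \ref{main thm}. \qed

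\subsection{The Vorticity Criterion}

This subsection is not needed for Theorem \ref{main thm}. It shows that the criterion of Beale, Kato and Majda [\cite{BKM}], proved for transport-stretching noise in [\cite{CFH}], can be obtained without using an equation for the vorticity.

\begin{corollary} \label{bkm}
For either noise, $\int_0^\Theta\norm{\curl u_s}_{L^\infty}ds=\infty$ almost surely on $\{\Theta<T\}$.
\end{corollary}

\begin{proof}
We use the logarithmic inequality of [\cite{BKM}] in the form
\begin{equation} \label{log}
\norm{f}_{W^{1,\infty}} \leq c\left(1+\norm{\curl f}_{L^\infty}\right)\log\left(e+\norm{f}_m^2\right), \qquad f\in W^{m,2}_\sigma .
\end{equation}
To recall its proof, note that $f=(-\Delta)^{-1}\curl\curl f$. By Bernstein's inequalities, the Littlewood-Paley block of $f$ at frequency $2^q$, $q\geq0$, has $W^{1,\infty}$ norm at most $c\norm{\curl f}_{L^\infty}$, and also at most $c2^{-q/2}\norm{f}_3$. Sum the first bound over $q\leq2\log_2(e+\norm{f}_m^2)$ and the second over the remaining $q$.

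Now repeat Subsections \ref{subs cauchy} to \ref{subs unique} with $J^n_t=\int_0^t\norm{\curl u^n_s}_{L^\infty}ds$. Apart from the proof of (\ref{bounded}), we used only that the integrand of $J^n$ is a seminorm dominated by $\norm{\cdot}_m$, which remains true. To recover (\ref{bounded}), take $X=\log(e+\norm{u^n}_m^2) \geq 1$. By concavity of the logarithm, (\ref{d1}) and (\ref{log}), the It\^{o} drift of $X$ is at most
$$c\left(1+\norm{u^n}_{W^{1,\infty}}\right) \leq c\left(1+\norm{\curl u^n}_{L^\infty}\right)X,$$
so Lemma \ref{gronwall} applies as before. We obtain a maximal solution which satisfies the stated criterion, and by uniqueness it is $(u,\Theta)$.
\end{proof}

\appendix
\section{Appendix} \label{appendix}

Both of the following results are known.

\begin{lemma}[Moser's inequality] \label{moser}
Let $m\geq1$ and $|\alpha|\leq m$. For smooth functions $a,b$ on $\T$,
$$\norm{D^\alpha(ab)-aD^\alpha b} \leq c\left(\norm{a}_{W^{1,\infty}}\norm{b}_{m-1}+\norm{a}_m\norm{b}_{L^\infty}\right).$$
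In particular $\norm{[D^\alpha,\cL_f]f}\leq c\norm{f}_{W^{1,\infty}}\norm{f}_m$ for smooth vector fields $f$.
\end{lemma}

\begin{proof}
The inequality on $\R^3$ is [\cite{MB}] Lemma 3.4. For the periodic case, multiply $a$ and $b$ by a fixed smooth compactly supported function equal to one near a period cell.
\end{proof}

The second is a special case of the stochastic Gr\"{o}nwall inequalities in [\cite{geiss}, \cite{AV}]. We include its short proof.

\begin{lemma} \label{gronwall}
Let $X,\eta,\psi$ be non-negative continuous adapted processes. Suppose that $X_t=X_0+\int_0^tb_s\,ds+M_t$, where $M$ is a continuous local martingale with $M_0=0$ and $b\leq\eta X+\psi$. For every stopping time $\tau\leq T$ and all $a,\delta,R>0$,
$$\Prob\Big(\sup_{t\leq\tau}X_t\geq R\Big) \leq \frac{e^a\delta}{R}+\Prob\Big(\int_0^\tau\eta_s\,ds>a\Big)+\Prob\Big(X_0+\int_0^\tau\psi_s\,ds>\delta\Big).$$
Consequently, consider a family of such data for which $\int_0^\tau\eta_s\,ds$ is bounded in probability. If $X_0+\int_0^\tau\psi_s\,ds$ is bounded in probability, then so is $\sup_{t\leq\tau}X_t$. If it tends to zero in probability, then so does $\sup_{t\leq\tau}X_t$. Uniformity in any further parameter is preserved.
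\end{lemma}

\begin{proof}
Put $E_t=\int_0^t\eta_s\,ds$, $H_t=X_0+\int_0^t\psi_s\,ds$ and $\sigma=\tau\wedge\inf\{t:E_t>a \text{ or } H_t>\delta\}$. The product rule gives
$$e^{-E_t}X_t \leq H_t+\int_0^te^{-E_s}dM_s .$$
Let $Y_t=\delta+\int_0^{t\wedge\sigma}e^{-E_s}dM_s$. On $\{X_0\leq\delta\}$ we have $Y_t\geq e^{-a}X_{t\wedge\sigma}$, whilst on the complement $\sigma=0$ and $Y=\delta$. So $Y$ is a non-negative local martingale started at $\delta$, hence a supermartingale, and the maximal inequality gives $\Prob(\sup_tY_t\geq e^{-a}R)\leq e^a\delta/R$. Outside the last two events in the statement we have $\sigma=\tau$ and $X_0\leq\delta$, which proves the inequality.

For the consequences, first choose $a$ large. For boundedness, then choose $\delta$ large and finally $R$ large. For convergence to zero, fix $R$ and choose $\delta$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar, Nonlinear SPDEs and maximal regularity: an extended survey, arXiv:2501.18561 (2025).

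\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.

\bibitem{CFH} D. Crisan, F. Flandoli and D. D. Holm, Solution properties of a 3D stochastic Euler fluid equation, \emph{J. Nonlinear Sci.} 29 (2019), 813--870.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, second edition, Cambridge University Press, 2014.

\bibitem{geiss} S. Geiss, Sharp convex generalizations of stochastic Gronwall inequalities, arXiv:2112.05047 (2021).

\bibitem{GHV} N. Glatt-Holtz and V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, \emph{Ann. Probab.} 42 (2014), 80--145.

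\bibitem{GHZ} N. Glatt-Holtz and M. Ziane, Strong pathwise solutions of the stochastic Navier-Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{goodair} D. Goodair, Closed estimates of Leray projected transport noise and strong solutions of the stochastic Euler equations, arXiv:2507.00787 (2025).

\bibitem{GK} I. Gy\"{o}ngy and N. Krylov, On the splitting-up method and stochastic partial differential equations, \emph{Ann. Probab.} 31 (2003), 564--591.

\bibitem{holm} D. D. Holm, Variational principles for stochastic fluid dynamics, \emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{JR} S. Jiao and M. Romito, Delayed blow-up in 3D fluids via pseudo-transport noise, arXiv:2605.28194 (2026).

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963 (2026).

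\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003), 1449--1464.

\bibitem{kraichnan} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, \emph{Phys. Fluids} 11 (1968), 945--953.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MR} R. Mikulevicius and B. L. Rozovskii, Stochastic Navier-Stokes equations for turbulent flows, \emph{SIAM J. Math. Anal.} 35 (2004), 1250--1310.

\bibitem{PR} C. Pr\'{e}v\^{o}t and M. R\"{o}ckner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{scheutzow} M. Scheutzow, A stochastic Gronwall lemma, arXiv:1304.5424 (2013).

\bibitem{TW} H. Tang and F.-Y. Wang, A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise, arXiv:2208.08312 (2022).

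\bibitem{tao} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, \emph{Comm. Math. Phys.} 224 (2001), 443--544.

\bibitem{zhang} L. Zhang, Vanishing transport noise enhances stability of stratified Couette flow in the 3D Boussinesq system, arXiv:2610.27650 (2026).

\end{thebibliography}

\end{document}
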